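\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\KLn}{\mathrm{KL}^{\otimes n}}
\newcommand{\dn}{d^{\otimes n}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{assH}{Assumption (H$_m$)}
\newtheorem*{assS}{Assumption (Sep$_m$)}
\newtheorem*{assK}{Assumption (K)}
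\newtheorem*{massart}{Bracketing inequality}

\begin{document}

\title{Exact Kullback--Leibler Oracle Inequalities for Conditional Density
Estimation by Localized Normalized Maximum Likelihood}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate a conditional density with a countable collection of possibly
misspecified models. Under a local bracketing entropy condition, Cohen and
Le~Pennec proved an oracle inequality for the penalized maximum likelihood
estimate. Its loss is smaller than the Kullback--Leibler divergence and its
leading constant is larger than one. Under the same assumptions, we construct
an estimate whose Kullback--Leibler risk satisfies an oracle inequality with
leading constant one and a remainder of the same order. The densities and
their ratios may be unbounded, and no logarithmic factor is lost. This covers
i.i.d.\ covariates of unknown law, fixed designs and, in a leave-one-out form,
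all independent designs. When the covariate laws are both different and
unknown, a single conditional density achieves any leading constant
$1+\epsilon$. The main tool is a contraction inequality for Shtarkov
integrals. We also show that every convex model of dimension $D$ admits an
exact oracle inequality with remainder of order $D/n$, and we apply this to
convex aggregation and to partition-based models.
\end{abstract}

\section{Introduction}

Let $(X_i,Y_i)_{1\le i\le n}$ be independent pairs in $\X\times\Y$. The
covariates $X_i$ may have different laws. Given $X_i$, the response $Y_i$ has
density $s_0(\cdot|X_i)$ with respect to a known measure $\lambda$. We want to
estimate $s_0$ with the help of a collection $(S_m)_{m\in\M}$ of sets of
conditional densities, none of which needs to contain it.

Cohen and Le~Pennec \cite{CL} analyzed the penalized maximum likelihood
estimate $\widehat s_{\widehat m}$ in this setting, extending a theorem of
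Massart \cite[Theorem 7.11]{Massart}. They attach to $S_m$ a complexity
$\DD_m$, defined by local Hellinger bracketing entropies, and a weight
$\omega_m$, with $\sum_m e^{-\omega_m}\le\Sigma$. Their main result
\cite[Theorem 2]{CL} states, up to optimization errors, that for every
$\rho\in(0,1)$ and $C_1>1$,
\begin{equation}\label{eq:CL}
\E\big[\mathrm{JKL}_\rho^{\otimes n}(s_0,\widehat s_{\widehat m})\big]
\le C_1\inf_{m\in\M}\Big(\inf_{s\in S_m}\KLn(s_0,s)+\frac{\mathrm{pen}(m)}{n}\Big)
+C_2\frac{\Sigma}{n}
\end{equation}
provided $\mathrm{pen}(m)\ge\kappa(\DD_m+\omega_m)$ with $\kappa>\kappa_0$.
Here $\KLn$ is the Kullback--Leibler divergence averaged over the design, and
$\mathrm{JKL}_\rho(s,t)=\rho^{-1}\KL(s,(1-\rho)s+\rho t)$ is a smaller, bounded
divergence. The constants $\kappa_0$ and $C_2$ diverge when $\rho\to1$ or
$C_1\to1$. The goal announced in \cite[Section 2.2]{CL}, and not reached there,
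is a bound with $\KLn$ on both sides and $C_1=1$. Later work on mixtures of
regressions and of experts \cite{Montuelle,Devijver,Nguyen} keeps the form
\eqref{eq:CL}, while $\rho$-estimators \cite{BBS} are controlled in Hellinger
loss.

Bounds on the Kullback--Leibler risk itself mostly come from the progressive
mixtures of Barron, Yang and Catoni \cite{YB,Yang,Catoni}; see \cite{HZC} for
deviation bounds. They have leading constant one and are optimal for finite
dictionaries. For infinite models they involve a global entropy, which costs a
factor $\ln n$ in parametric cases. Bilodeau, Foster and Roy \cite{BFR} obtain
minimax rates, up to logarithmic factors, for well-specified classes of bounded
conditional densities; their empirical entropy condition is not comparable
with the one of \cite{CL}. Exact inequalities without logarithm are known for
particular families, such as multinomial, Gaussian linear and logistic models
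\cite{FW,MG,FF}. Recently, Compton, Lugosi, Mourtada, Qian and Zhivotovskiy
\cite{Compton} localized the method of Yang and Barron and obtained the rate
$M/n$ for mixtures of $M$ arbitrary densities. This rate is proved for a
well-specified model, and their extensions to the misspecified case carry
additional logarithmic factors.

We prove, under the assumptions of \cite{CL} on the models, that
\begin{equation}\label{eq:goal}
\E\big[\KLn(s_0,\widehat s)\big]\le
\inf_{m\in\M}\Big(\inf_{s\in S_m}\KLn(s_0,s)
+\kappa\,\frac{\DD_m+\omega_m+\ln\Sigma+1}{n}\Big)
\end{equation}
with an absolute constant $\kappa$. The estimate $\widehat s$ is not the
penalized maximum likelihood one. It cannot be, since every estimate with
values in the models may have infinite risk. It uses neither the brackets nor
the numbers $\DD_m$, so there is no penalty to calibrate. Inequality
\eqref{eq:goal} holds for i.i.d.\ covariates of unknown law, for fixed designs,
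and more generally when the relative densities of the covariate laws are known.
For an arbitrary independent design we prove it for leave-one-out predictions.
In that generality we also prove it for a single conditional density, but with
any leading constant $C_1>1$, as in \eqref{eq:CL}. Whether $C_1=1$ is possible
in this last case is left open.

The construction combines several known ideas. It starts from Shtarkov's
normalized maximum likelihood \cite{Shtarkov}, in a weighted form
\cite{Grunwald}, and turns it into an estimate by the averaging device of
progressive mixtures. Shtarkov integrals were bounded by chaining in
\cite{OH,CBL,JPR} and related to excess risks in \cite{GM}. Localizing by a
negative quadratic term, and gaining from a point between a pilot estimate and
the model, are the principles of offset complexities and star aggregation
\cite{LRS,Audibert}. Blocks of geometric sizes remove a logarithm in
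\cite{HK}. The new ingredient is Lemma~\ref{lem:contraction}, which converts
the mass lost by a geometric mean of two densities into a localization of the
Shtarkov integral.

Section~\ref{sec:single} defines the complexity of a single model, bounds it
for bracketed models and for convex models, and states the contraction
inequality. Section~\ref{sec:agg} describes the estimate, gives the main
theorems and discusses their optimality. Section~\ref{sec:part} treats
partition-based models. Proofs are in the Appendix.

\section{Single model complexity}\label{sec:single}

\subsection{Framework and notation}

The measure $\lambda$ is $\sigma$-finite. A conditional density is a jointly
measurable function $t\ge0$ with $\int t(y|x)\ud\lambda(y)=1$ for every $x$,
and a model is a nonempty set of conditional densities. When a formula defines
a density that is infinite on a null set, we give it the value $0$ there.

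For nonnegative functions on $\Y$, let
$d^2(u,v)=\int(\sqrt u-\sqrt v)^2\ud\lambda$. This is at most $2$ for
densities. We write $d_x(s,t)$ and $\KL_x(s,t)$ for the Hellinger distance and
the Kullback--Leibler divergence between $s(\cdot|x)$ and $t(\cdot|x)$. With
$\mu_i$ the law of $X_i$,
\[
\KLn(s,t)=\frac1n\sum_{i=1}^n\int\KL_x(s,t)\ud\mu_i(x),\qquad
\dn(s,t)^2=\frac1n\sum_{i=1}^n\int d_x^2(s,t)\ud\mu_i(x).
\]
If $t$ depends on the observations, it is held fixed in these integrals.

A bracket $[t^-,t^+]$ is the set of functions lying everywhere between two
measurable functions $0\le t^-\le t^+$, and its width is $\dn(t^-,t^+)$. Let
$H(\delta,S)$ be the logarithm of the least number of brackets of width at most
$\delta$ that cover $S$, and let $S_m(s,r)=\{t\in S_m:\dn(s,t)\le r\}$. The two
assumptions of \cite{CL} on a model are as follows.

\begin{assS}
There are a countable set $S'_m\subset S_m$ and a $\lambda$-null set
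$\mathcal N_m$ such that each element of $S_m$ is the pointwise limit, on
$\X\times(\Y\setminus\mathcal N_m)$, of a sequence in $S'_m$.
\end{assS}

\begin{assH}
There is a non-decreasing function $\phi_m$, with $\phi_m(r)/r$
non-increasing, such that
$\int_0^r\sqrt{H(\delta,S_m(s,r))}\ud\delta\le\phi_m(r)$ for all $r>0$ and
$s\in S_m$.
\end{assH}

The complexity in \eqref{eq:CL} is $\DD_m=n\sigma_m^2$, where $\sigma_m>0$
solves $\phi_m(\sigma)=\sqrt n\,\sigma^2$. We assume (Sep$_m$) throughout. By
Scheff\'e's lemma, the sequences it provides also converge for every $d_x$.

\subsection{A localized Shtarkov integral}

For a finite family of covariate values $\bx=(x_i)_{i\in B}$ and $s\in S_m$,
define
\[
\Gamma_m(s,\bx)=\ln\int_{\Y^B}\sup_{t\in S'_m}\,
\prod_{i\in B}t(y_i|x_i)\,e^{-d^2_{x_i}(s,t)/16}\ud\lambda^{\otimes B}(\by),
\]
with the value $0$ if $B$ is empty. Letting $t$ tend to $s$ shows that
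$\Gamma_m(s,\bx)\in[0,\infty]$. Without the exponential factor, this would be
the logarithm of the Shtarkov integral, which grows like $\frac D2\ln|B|$ in a
regular model of dimension $D$. The factor discounts the part of the model that
is far from $s$.

A \emph{$p$-subset} of a finite set is obtained by keeping each element
independently with probability $p$. Our complexity is
\[
\GG_m(s)=\sup_{0<p\le1}\E\big[\Gamma_m(s,(X_i)_{i\in B})\big],
\]
where $B$ is a $p$-subset of $[n]=\{1,\dots,n\}$ independent of the data. Up to
a constant, it is never larger than the bracketing complexity.

\begin{proposition}\label{prop:bracket}
Let $s\in S_m$ and $\DD\ge0$ be such that
\begin{equation}\label{eq:localH}
\int_0^r\sqrt{H(\delta,S_m(s,r))}\ud\delta\le r\sqrt{\DD}
\qquad\text{for all }r>\sqrt{\DD/n}.
\end{equation}
Then $\GG_m(s)\le10^7(\DD+1)$. In particular, (H$_m$) implies
$\GG_m(s)\le10^7(\DD_m+1)$ for every $s\in S_m$.
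\end{proposition}

We have not optimized the constant, and the estimate does not use it. For
convex models, brackets can be avoided altogether.

\begin{proposition}\label{prop:convex}
Let $S_m$ be a convex model whose affine hull has dimension at most $D$, where
$D\ge1$. Then (Sep$_m$) holds and $\Gamma_m(s,\bx)\le15D$ for all $s\in S_m$
and all $\bx$. Hence $\GG_m(s)\le15D$ for every design.
\end{proposition}

The covering used in the proof is a variant of the ratio covers of
\cite{Compton}.

\subsection{A contraction inequality}

The geometric mean of two densities $u$ and $t$ has mass $1-d^2(u,t)/2$. The
next lemma shows that half of this deficit survives a supremum over $t$.

\begin{lemma}\label{lem:contraction}
Let $u$ be a density, $(t_k)$ a countable family of densities and $(g_k)$
nonnegative real numbers. Then
\[
\int\sup_k\,g_k\sqrt{u\,t_k}\;e^{d^2(u,t_k)/4}\ud\lambda
\le\int\sup_k\,g_k\,t_k\ud\lambda .
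\]
\end{lemma}

The weights $g_k$ are arbitrary, so the lemma can be applied one coordinate at
a time, as in the proof of the Rademacher contraction principle \cite{LT}.
Given a conditional density $u$, called the pilot, and $\bx=(x_i)_{i\in B}$,
let
\[
F_m(\by)=\sup_{t\in S'_m}\prod_{i\in B}\sqrt{u(y_i|x_i)\,t(y_i|x_i)}\;
e^{d^2_{x_i}(u,t)/8},\qquad
Q_m^{u,\bx}=\frac{F_m}{\int F_m\ud\lambda^{\otimes B}} .
\]
If the integral is $0$ or $\infty$, we take
$Q_m^{u,\bx}(\by)=\prod_iu(y_i|x_i)$ instead.

\begin{proposition}\label{prop:block}
For every pilot $u$, every $\bx$, every $s\in S_m$ and almost every $\by$,
\[
Q_m^{u,\bx}(\by)\ge e^{-\Gamma_m(s,\bx)}\prod_{i\in B}\sqrt{u(y_i|x_i)\,s(y_i|x_i)} .
\]
\end{proposition}

Thus $Q_m^{u,\bx}$ halves the excess logarithmic loss of the pilot over $s$, at
a cost $\Gamma_m(s,\bx)$ that does not depend on the pilot.

\section{Model aggregation and normalized maximum likelihood}\label{sec:agg}

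\subsection{Framework}

We now have an at most countable collection $(S_m)_{m\in\M}$ satisfying the
Kraft type condition of \cite{CL}.

\begin{assK}
There are numbers $\omega_m\ge0$ with
$\sum_{m\in\M}e^{-\omega_m}\le\Sigma<\infty$.
\end{assK}

Let $\pi_m=e^{-\omega_m}/\sum_{m'}e^{-\omega_{m'}}$ and $\ell_m=-\ln\pi_m$, so
that $0\le\ell_m\le\omega_m+\ln\Sigma$. Put
$Q^{u,\bx}=\sum_m\pi_mQ_m^{u,\bx}$.

For a finite sample $\bz_I=(x_i,y_i)_{i\in I}$, we define conditional densities
$\A_j[\bz_I]$ by induction on $j$. The first one ignores the sample. With
$U_m=\sup_{t\in S'_m}t$,
\[
\A_0(y|x)=\sum_m\pi_m\frac{U_m(y|x)}{\int U_m(y'|x)\ud\lambda(y')} ,
\]
where a fixed element of $S_m$ replaces the ratio if its denominator is
infinite. To obtain $\A_{j+1}[\bz_I](\cdot|x)$, proceed as follows.
\begin{enumerate}
\item Draw a $\frac23$-subset $I'$ of $I$ and let $u=\A_j[\bz_{I'}]$.
\item Let $B=(I\setminus I')\cup\{*\}$, where $*$ is a new index with covariate
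$x_*=x$. Draw a uniform random order on $B$.
\item Under the density $Q^{u,\bx_B}$, compute the conditional density of the
coordinate $*$ given that the coordinates before it equal the observed
responses. The coordinates after it are integrated out. If the conditioning
marginal is $0$ or $\infty$, use $u(\cdot|x)$.
\item Average the result over the two random draws.
\end{enumerate}
Only countable suprema and integrals occur, so all these objects are jointly
measurable. Finally, let $\A=\A_L$ with $L=\lceil\log_2(4n)\rceil$.

Each step halves the previous error, while the sample shrinks only by a factor
$2/3$ from one level to the one below. The costs therefore form a geometric
series of ratio $3/4$, which gives a deterministic inequality.

\begin{proposition}\label{prop:loo}
Fix $\bx\in\X^n$, $m\in\M$, $s\in S_m$ and $p\in(0,1]$. Let $\gamma(q)$ be the
mean of $\Gamma_m(s,\bx_B)$ over a $q$-subset $B$ of $[n]$, and let
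$p_j=\frac p3(\frac23)^j$. For almost every $\by$ with $\prod_is(y_i|x_i)>0$,
\[
\sum_{i=1}^n\E_I\ln\frac{s(y_i|x_i)}{\A[\bz_{I\setminus\{i\}}](y_i|x_i)}
\le\frac3p\sum_{j=0}^{L-1}\Big(\frac34\Big)^j\big(\gamma(p_j)+\ell_m\big)
+\frac{e\gamma(1/n)+\ell_m}{4}+\frac1{32},
\]
where $\E_I$ is the mean over a $p$-subset $I$ of $[n]$.
\end{proposition}

For $p=1$, the left-hand side is the leave-one-out regret for individual
sequences studied by Fogel and Feder \cite{FF} (see also \cite{QX}). By
Proposition~\ref{prop:convex}, it is $O(D)$ for any single convex model of
dimension $D$.

\subsection{A general theorem for Kullback--Leibler conditional density estimation}

Write $Z_i=(X_i,Y_i)$. We use $\A$ in three ways.
\begin{itemize}
\item The \emph{leave-one-out estimates} are
$\widehat s_{-i}=\A[Z_{[n]\setminus\{i\}}]$.
\item Suppose that versions $w_i\ge0$ of
$\mathrm d\mu_i/\mathrm d(\mu_1+\dots+\mu_n)$, with $\sum_iw_i=1$, are known.
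The \emph{averaged estimate} is
$\widehat s(\cdot|x)=\sum_iw_i(x)\,\widehat s_{-i}(\cdot|x)$. For i.i.d.\
covariates, $w_i=1/n$ whatever their law. For a fixed design,
$\widehat s(\cdot|x)$ is the mean of the $\widehat s_{-i}(\cdot|x)$ over the
indices with $x_i=x$.
\item For an integer $J\ge3$, assign each index independently and uniformly to
one of $J$ groups $I_1,\dots,I_J$. At each point $(x,y)$, discard one largest
and one smallest of the $J$ values $\A[Z_{I_k}](y|x)$ and average the others.
The \emph{trimmed estimate} $\widetilde s_J$ is this function normalized in
$y$, or $\A_0(\cdot|x)$ if its integral vanishes. It requires no knowledge of
the design. Averaging it over the groups removes the randomization and cannot
increase the risk.
\end{itemize}

\begin{theorem}\label{theo:main}
Assume (K), and (Sep$_m$) for every $m$. For $J\ge1$, let
\[
\mathcal R(J)=\inf_{m\in\M}\inf_{s\in S_m}\Big(\KLn(s_0,s)
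+J\,\frac{13\big(\GG_m(s)+\omega_m+\ln\Sigma\big)+1}{n}\Big).
\]
For every conditional density $s_0$ and every independent design,
\begin{align}
\frac1n\sum_{i=1}^n\E\big[\KL_{X_i}(s_0,\widehat s_{-i})\big]&\le\mathcal R(1),
\label{eq:main1}\\
\E\big[\KLn(s_0,\widehat s)\big]&\le\mathcal R(1),\label{eq:main2}\\
\E\big[\KLn(s_0,\widetilde s_J)\big]&\le\frac{J-1}{J-2}\,\mathcal R(J)
\qquad(J\ge3).\label{eq:main3}
\end{align}
\end{theorem}

The complexity is measured only around the comparison point $s$.
Proposition~\ref{prop:bracket} now gives the announced strengthening of
\eqref{eq:CL}.

\begin{theorem}\label{theo:bracket}
There is an absolute constant $\kappa$ with the following property. Assume (K),
and (H$_m$) and (Sep$_m$) for every $m$. Then, for every $s_0$ and every
independent design, the left-hand sides of \eqref{eq:main1} and
\eqref{eq:main2} are at most
\[
\inf_{m\in\M}\Big(\inf_{s\in S_m}\KLn(s_0,s)
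+\kappa\,\frac{\DD_m+\omega_m+\ln\Sigma+1}{n}\Big).
\]
Moreover, for any $C_1>1$ and $J=2+\lceil1/(C_1-1)\rceil$,
\[
\E\big[\KLn(s_0,\widetilde s_J)\big]\le
C_1\inf_{m\in\M}\Big(\inf_{s\in S_m}\KLn(s_0,s)
+\kappa J\,\frac{\DD_m+\omega_m+\ln\Sigma+1}{n}\Big).
\]
\end{theorem}

Since $\omega_m+\Sigma\ge\omega_m+e^{-\omega_m}\ge1$, these remainders are at
most a constant times the one in \eqref{eq:CL}. The last inequality therefore
has the form and the generality of \eqref{eq:CL}, with the Kullback--Leibler
loss in place of $\mathrm{JKL}_\rho$ and $\ln\Sigma$ in place of $\Sigma$. All
our bounds are in expectation, and we make no claim of computational
efficiency.

\subsection{Optimality}

One example, without covariates, shows what cannot be improved. Let $\lambda$
be the counting measure on $\{0,\dots,M\}$, with $M\ge2$. For $a\in(0,1)$, let
$t_k=(1-a)\mathbf 1_{\{0\}}+a\mathbf 1_{\{k\}}$, $1\le k\le M$.

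\begin{proposition}\label{prop:lower}
Every estimate $\check s$, possibly randomized, satisfies
\[
\max_k\E_{t_k}\big[\KL(t_k,\check s)\big]\ge(1-a)^n\,a\ln M .
\]
The left-hand side is infinite if $\check s$ takes its values in
$\{t_1,\dots,t_M\}$.
\end{proposition}

This has three consequences.
\begin{itemize}
\item No finite bound holds for the penalized maximum likelihood estimate, or
for any other selector, even when the model is well specified. This obstruction
is well known; see for instance \cite{Compton}.
\item For $a=1/(2n)$, the lower bound is at least $(\ln M)/(4n)$. The $t_k$
form one model with $\DD_m=\ln M$, or $M$ singleton models with
$\omega_m=\ln M$ and $\Sigma=1$. Hence the terms $\DD_m/n$ and $\omega_m/n$ are
both necessary, up to a constant.
\item The singleton model $\{\frac1M\sum_kt_k\}$ has approximation error
$a\ln M$ for every $t_k$. Taking $a=\epsilon/n$ and letting $M\to\infty$ shows
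that no leading constant below one is possible.
\end{itemize}

\section{Partition-based conditional density models}\label{sec:part}

We state the results of this section for $\widehat s$. They also hold for the
leave-one-out estimates, and for $\widetilde s_J$ with the factors of
\eqref{eq:main3}.

\subsection{Convex models}

\begin{corollary}\label{cor:convex}
If the collection consists of one convex model $S$ of dimension at most $D$,
where $D\ge1$, then
\[
\E\big[\KLn(s_0,\widehat s)\big]\le\inf_{s\in S}\KLn(s_0,s)+\frac{196D}{n}.
\]
\end{corollary}

In particular, convex aggregation of $M$ arbitrary densities, or conditional
densities, has excess Kullback--Leibler risk $O(M/n)$ for every $s_0$. For
$M\le n$ this order is optimal, already for discrete distributions. The
corollary extends the bound in expectation of \cite{Compton} to misspecified
models and to covariates, with leading constant one and no logarithm.

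\subsection{Piecewise polynomial conditional densities}

Let $\X=[0,1]^{d_X}$ and $\Y=[0,1]^{d_Y}$, with $\lambda$ the Lebesgue measure.
A recursive dyadic partition of a cube is obtained by splitting a cell into
cubes of half its side, finitely many times. An index $m$ consists of such a
partition $\mathcal P$ of $\X$ and, for each $R\in\mathcal P$, such a partition
$\mathcal Q_R$ of $\Y$. Let $|m|$ be the number of product cells $R\times R'$
with $R'\in\mathcal Q_R$. Fix a degree $r\ge0$. Let $S_m$ be the set of
conditional densities that, on each product cell, are constant in $x$ and
polynomial in $y$, of degree at most $r$ in each coordinate.

\begin{corollary}\label{cor:poly}
With $\omega_m=4|m|\ln2$,
\[
\E\big[\KLn(s_0,\widehat s)\big]\le
\inf_m\Big(\inf_{s\in S_m}\KLn(s_0,s)+240\,\frac{(r+1)^{d_Y}|m|}{n}\Big).
\]
\end{corollary}

These are conditional versions of the models of Willett and Nowak \cite{WN}.
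They contain the squares of polynomials of degree at most $r/2$, which are used
in \cite[Theorem 3]{CL} to control the brackets. For recursive dyadic
partitions, the penalty of that theorem has a factor $\ln n$, which disappears
here. No lower bound on the size of the cells is needed.

\subsection{Spatial mixtures}

Let $\X=[0,1]^{d_X}$, and let $f_1,\dots,f_M$ be arbitrary conditional
densities, with $M\ge2$. For a recursive dyadic partition $\mathcal P$ with
$|\mathcal P|$ cells, let $S_{\mathcal P}$ be the set of mixtures
$\sum_k\theta_k(x)f_k(y|x)$ whose proportions $\theta(x)$ are constant on each
cell.

\begin{corollary}\label{cor:mix}
With $\omega_{\mathcal P}=2|\mathcal P|\ln2$,
\[
\E\big[\KLn(s_0,\widehat s)\big]\le
\inf_{\mathcal P}\Big(\inf_{s\in S_{\mathcal P}}\KLn(s_0,s)
+195\,\frac{M|\mathcal P|}{n}\Big).
\]
\end{corollary}

For Gaussian components with unknown parameters, the three assumptions are
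checked in the proof of \cite[Theorem 4]{CL}, with $\DD_m$ of order
$\dim(S_m)\ln n$. Theorem~\ref{theo:bracket} thus applies to these models too.
In image segmentation the covariates are the pixel positions, so the design is
fixed and the leading constant is one.

\appendix

\section{Proofs for Section~\ref{sec:single} (Single model complexity)}

For a nonempty countable set $\C$ of conditional densities, write
\[
\Sh(\C,\bx_B)=\int\sup_{t\in\C}\prod_{i\in B}t(y_i|x_i)\ud\lambda^{\otimes B}(\by),
\]
with the value $1$ if $B$ is empty.

\subsection{Proof of Proposition~\ref{prop:bracket}}

We use the following result. It is the tail form of
\cite[Theorem 6.8]{Massart} with $\varepsilon=1$; see also the appendix of
\cite{CL}, where Lemma~1 gives the passage to tails.

\begin{massart}
Let $\xi_1,\dots,\xi_n$ be independent, and write
$\bar\E g=\frac1n\sum_i\E g(\xi_i)$. Let $\mathcal F$ be a countable class of
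functions and let $v,b>0$. Assume that $\bar\E|f|^k\le\frac{k!}2v^2b^{k-2}$ for
all $f\in\mathcal F$ and all integers $k\ge2$. Assume that, for each $\eta>0$,
the class is covered by $e^{h(\eta)}<\infty$ brackets $[g^-,g^+]$ with
$\bar\E|g^+-g^-|^k\le\frac{k!}2\eta^2b^{k-2}$ for all $k\ge2$. Then, for
$\tau>0$, with probability at least $1-e^{-\tau}$,
\[
\sup_{f\in\mathcal F}\sum_{i=1}^n\big(f(\xi_i)-\E f(\xi_i)\big)\le
27\sqrt n\int_0^v\sqrt{h(\eta)}\ud\eta+2(b+v)h(v)+7v\sqrt{2n\tau}+2b\tau .
\]
\end{massart}

Fix $p\in(0,1]$. Let $B$ be a $p$-subset of $[n]$ and let $N=pn$.

\begin{lemma}\label{lem:cell}
If $\C$ is contained in a bracket $[t^-,t^+]$ of width at most $\delta>0$, then
\[
\ln\E\big[\Sh(\C,X_B)\big]\le
\ln6+593N\delta^2+54\sqrt N\int_0^\delta\sqrt{H(\eta,\C)}\ud\eta .
\]
\end{lemma}

\begin{proof}
We may assume that the integral is finite. Add a point $\partial$ to
$\X\times\Y$ and define the measures
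\[
\nu_i=(1-p)\,\delta_\partial+p\,t^+\cdot(\mu_i\otimes\lambda),
\]
where $\delta_\partial$ is the Dirac mass at $\partial$. Let $M_i$ be the mass
of $\nu_i$ and let $\delta_i^2=\int d_x^2(t^-,t^+)\ud\mu_i$, so that
$\sum_i\delta_i^2\le n\delta^2$. The bracket contains a conditional density, so
the triangle inequality gives $0\le M_i-1\le p(2\delta_i+\delta_i^2)$.

Let the $\xi_i$ be independent with laws $\nu_i/M_i$. For $t\in\C$, put
$f_t=t/t^+-1$ on $\X\times\Y$, with $0/0=0$, and $f_t(\partial)=0$. Then
$-1\le f_t\le0$ and $\E f_t(\xi_i)=1/M_i-1$. Since $1+f\le e^f$,
\[
\E\,\Sh(\C,X_B)=\Big(\prod_iM_i\Big)\,\E\sup_{t\in\C}\prod_i\big(1+f_t(\xi_i)\big)
\le\exp\Big(\sum_i\big(\ln M_i+M_i^{-1}-1\big)\Big)\,\E e^{W},
\]
where $W=\sup_{t\in\C}\sum_i(f_t(\xi_i)-\E f_t(\xi_i))$. For $M\ge1$ we have
$\ln M+M^{-1}-1\le\min\{M-1,(M-1)^2/2\}$. Use the second bound if
$\delta_i\le1$ and the first one otherwise. The $i$th term is then at most
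$5p\delta_i^2$, and the sum is at most $5N\delta^2$.

To a bracket $[a^-,a^+]$ of width at most $\eta$, associate the functions
$g^\pm=\min(a^\pm,t^+)/t^+-1$, equal to $0$ at $\partial$. They take values in
$[-1,0]$, and they enclose $f_t$ when $t\in[a^-,a^+]$. Moreover
$t^+(g^+-g^-)^2\le4(\sqrt{a^+}-\sqrt{a^-})^2$ on $\X\times\Y$. As $M_i\ge1$, it
follows that $\bar\E(g^+-g^-)^2\le4p\eta^2$. Applied to $[t^-,t^+]$, this also
shows that $\bar\E f_t^2\le4p\delta^2$.

Any function with $|g|\le1$ satisfies $|g|^k\le\frac{k!}23^{-(k-2)}g^2$ for
$k\ge2$. The bracketing inequality therefore applies with $b=1/3$,
$v=2\sqrt p\,\delta$, $h(\eta)\le H(\eta/(2\sqrt p),\C)$ and $h(v)=0$. Using
$7v\sqrt{2n\tau}\le147nv^2+\tau/6$, we get, with probability at least
$1-e^{-\tau}$,
\[
W\le54\sqrt N\int_0^\delta\sqrt{H(\eta,\C)}\ud\eta+588N\delta^2+\tfrac56\tau .
\]
A standard exponential variable $T$ satisfies $\E e^{5T/6}=6$, and the lemma
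follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bracket}]
Let $\epsilon=1/800$, $r_0^2=2^{32}(\DD+1)/N$ and $r_k=2^kr_0$. Condition
\eqref{eq:localH} applies to every $r_k$. Since the entropy is non-increasing
in its first argument, $H(\epsilon r_k,S_m(s,r_k))\le\DD/\epsilon^2$.

The shell of level $0$ is $S'_m\cap S_m(s,r_0)$. For $k\ge1$, the shell of
level $k$ is $\{t\in S'_m:r_{k-1}<\dn(s,t)\le r_k\}$. Split it into at most
$e^{\DD/\epsilon^2}$ nonempty cells, each contained in a bracket of width at
most $\epsilon r_k$.

Consider a cell $\C$ of level $k$, its bracket $[t^-,t^+]$ and an element
$t_0\in\C$. Put
\[
\alpha(x)=\tfrac1{32}d_x^2(s,t_0),\qquad
\beta(x)=\tfrac1{16}\min\{2,d_x^2(t^-,t^+)\},\qquad
V_\C=\prod_{i\in B}e^{\beta(X_i)-\alpha(X_i)} .
\]
For $t\in\C$ we have $d_x^2(s,t)\ge\frac12d_x^2(s,t_0)-d_x^2(t,t_0)$, hence
$d_x^2(s,t)/16\ge\alpha(x)-\beta(x)$. Therefore
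$e^{\Gamma_m(s,X_B)}\le\sum_\C V_\C\,\Sh(\C,X_B)$. By Jensen's inequality,
subadditivity of the square root and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:peel}
\E\,\Gamma_m(s,X_B)\le2\ln\E e^{\Gamma_m(s,X_B)/2}
\le2\ln\sum_\C\sqrt{\E V_\C\;\E\,\Sh(\C,X_B)} .
\end{equation}

As $\alpha\le1/16$ and $\beta\le1/8$, we have
$e^{\beta-\alpha}-1\le2\beta-\alpha/2$. By independence,
\[
\ln\E V_\C\le N\Big(\frac{\epsilon^2r_k^2}8-\frac{\dn(s,t_0)^2}{64}\Big)
\le\frac{N\epsilon^2r_k^2}{8}-2^{-8}Nr_k^2\,\mathbf 1_{\{k\ge1\}} .
\]
Lemma~\ref{lem:cell} and \eqref{eq:localH} give
\[
\ln\E\,\Sh(\C,X_B)\le\ln6+593N\epsilon^2r_k^2+54\sqrt{N\DD}\,r_k .
\]
Now $594\epsilon^2\le2^{-10}$ and $54\sqrt{N\DD}\,r_k\le2^{-10}Nr_k^2$. Let
$A=2^{-10}Nr_0^2=2^{22}(\DD+1)$. The term of $\C$ in \eqref{eq:peel} is thus at
most $\sqrt6\,e^{A}$ if $k=0$, and at most $\sqrt6\,e^{-4^kA}$ if $k\ge1$.
Summing over the cells,
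\[
\E\,\Gamma_m(s,X_B)\le2\big(\ln(2\sqrt6)+\DD/\epsilon^2+A\big)\le10^7(\DD+1),
\]
uniformly in $p$. Finally, under (H$_m$),
$\phi_m(r)/r\le\phi_m(\sigma_m)/\sigma_m=\sqrt{\DD_m}$ for $r\ge\sigma_m$. This
is \eqref{eq:localH} with $\DD=\DD_m$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:convex}}

\begin{proof}
The model lies in a finite-dimensional space of functions. Any countable subset
that is dense for the convergence of coefficients satisfies (Sep$_m$).

Fix $s$ and a nonempty family $\bx=(x_i)_{i\in B}$. Identify $t\in S_m$ with
the vector $(t_i)_{i\in B}=(t(\cdot|x_i))_{i\in B}$ in $L^1(\lambda)^B$. Choose
representatives for a basis of the span of these vectors, so that evaluation at
a point is linear. Pointwise inequalities below hold almost everywhere and are
used for countably many functions only. For $R>0$, let
\[
G=\Big\{t\in S_m:\sum_{i\in B}d^2(s_i,t_i)\le R\Big\}.
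\]
This set is bounded and convex, and its dimension is some $D'\le D$. Any
$t,t'\in G$ satisfy $\sum_id^2(t_i,t'_i)\le4R$. We claim that
\begin{equation}\label{eq:convexball}
\Sh(G\cap S'_m,\bx)\le e^{13.4D+R/64}
\end{equation}
whenever $G\cap S'_m$ is nonempty. This is clear if $D'=0$, so assume $D'\ge1$.

\emph{Covering.} Volumes are taken in dimension $D'$. The function
$z\mapsto\vol(G\cap(z-G))$ has integral $\vol(G)^2$ and vanishes outside $2G$.
Hence, as in \cite{Stein}, there is $c\in G$ such that the symmetric convex set
$V=(G-c)\cap(c-G)$ has volume at least $2^{-D'}\vol(G)$. For $v\in V$, both
$c+v$ and $c-v$ belong to $G$. Consequently $|v_i|\le c_i$ and
$\int v_i\ud\lambda=0$.

Let $\epsilon=2^{-15}$. Take a maximal set $G_0\subset G$ whose distinct points
have differences outside $\epsilon V$. Then $G\subset G_0+\epsilon V$. The sets
$a+\frac\epsilon2V$, $a\in G_0$, are disjoint and contained in
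$G+\frac\epsilon2(G-c)$. Comparing volumes gives
$|G_0|\le(4/\epsilon+2)^{D'}$. In the same way, there is $V_0\subset V$ with
$|V_0|\le5^{D'}$ and $V\subset V_0+\frac12V$. Every linear form $\varphi$ then
satisfies $\sup_V\varphi\le2\max_{V_0}\varphi$.

\emph{One element of the cover.} Fix $a\in G_0$ and let
$\psi=(1-\epsilon)a+\epsilon c$, so that $\psi_i\ge\epsilon(a_i+c_i)$. Let
$t\in G$ be of the form $a+\epsilon v$ with $v\in V$. Then $t_i$ vanishes where
$\psi_i$ does, and $t-\psi=\epsilon(a-c+v)$. The inequality $z\le e^{z-1}$ and
the property of $V_0$ give
\[
\prod_it_i(y_i)\le\prod_i\psi_i(y_i)\sum_{v\in V_0}\exp\Big(\sum_i\zeta_i^v(y_i)\Big),
\qquad\zeta_i^v=\frac{\epsilon(a_i-c_i+2v_i)}{\psi_i},
\]
with $\zeta_i^v=0$ where $\psi_i=0$. Under the density $\psi_i$, the variable
$\zeta_i^v$ is centered and $|\zeta_i^v|\le3$. We also have
\[
(a_i-c_i)^2\le2(a_i+c_i)(\sqrt{a_i}-\sqrt{c_i})^2,\qquad
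v_i^2\le6c_i(\sqrt{c_i+v_i}-\sqrt{c_i})^2 .
\]
Therefore
\[
\sum_i\int(\zeta_i^v)^2\psi_i\ud\lambda\le
\sum_i\big(4\epsilon\,d^2(a_i,c_i)+48\epsilon\,d^2(c_i+v_i,c_i)\big)\le208\,\epsilon R .
\]
Since $e^z\le1+z+2z^2$ for $z\le3$, the integral of
$\prod_i\psi_ie^{\zeta_i^v}$ is at most $e^{416\epsilon R}\le e^{R/64}$.
Summing over $a\in G_0$ and $v\in V_0$ proves \eqref{eq:convexball}, because
$5(4/\epsilon+2)\le e^{13.4}$.

\emph{Peeling.} Apply \eqref{eq:convexball} with $R_k=64\cdot2^k$, $k\ge0$. On
the set where $R_{k-1}<\sum_id^2(s_i,t_i)\le R_k$, the discount factor in
$\Gamma_m$ is at most $e^{-R_k/32}$. Thus
\[
e^{\Gamma_m(s,\bx)}\le e^{13.4D}\Big(e+\sum_{k\ge1}e^{-2^k}\Big)
\le3e^{13.4D}\le e^{15D}.\qedhere
\]
\end{proof}

\subsection{Proofs of Lemma~\ref{lem:contraction} and Proposition~\ref{prop:block}}

\begin{proof}[Proof of Lemma~\ref{lem:contraction}]
Let $h=\sup_kg_kt_k$. The result is trivial if $\int h\ud\lambda$ is $0$ or
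$\infty$. By homogeneity, we may thus assume that $h$ is a density. From
$g_kt_k\le h$ we get
\[
1-\tfrac12d^2(t_k,h)=\int\sqrt{t_kh}\ud\lambda\ge\sqrt{g_k},
\qquad\text{so}\qquad\sqrt{g_k}\le e^{-d^2(t_k,h)/2}.
\]
The triangle inequality gives
$\frac14d^2(u,t_k)\le\frac12d^2(u,h)+\frac12d^2(t_k,h)$. Hence, for every $k$,
\[
g_k\sqrt{u\,t_k}\;e^{d^2(u,t_k)/4}\le\sqrt{uh}\,\sqrt{g_k}\;e^{d^2(u,t_k)/4}
\le\sqrt{uh}\;e^{d^2(u,h)/2}.
\]
The right-hand side does not depend on $k$. Its integral is
$(1-\frac12d^2(u,h))\,e^{d^2(u,h)/2}\le1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:block}]
Let $\Delta=\frac18\sum_id_{x_i}^2(u,s)$. Letting $t$ tend to $s$ in the
definition of $F_m$ gives, almost everywhere,
\begin{equation}\label{eq:Flower}
F_m(\by)\ge e^{\Delta}\prod_i\sqrt{u(y_i|x_i)\,s(y_i|x_i)} .
\end{equation}
Next, $d_x^2(u,t)\ge\frac12d_x^2(s,t)-d_x^2(u,s)$, so
\[
\tfrac18d_x^2(u,t)\le\tfrac14d_x^2(u,t)-\tfrac1{16}d_x^2(s,t)+\tfrac18d_x^2(u,s).
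\]
It follows that
\[
\int F_m\ud\lambda^{\otimes B}\le e^\Delta\int\sup_{t\in S'_m}\prod_i
\Big(\sqrt{u(y_i|x_i)\,t(y_i|x_i)}\;e^{d_{x_i}^2(u,t)/4}\Big)
e^{-d_{x_i}^2(s,t)/16}\ud\lambda^{\otimes B}.
\]
Fix all the coordinates but the $i$th, and apply Lemma~\ref{lem:contraction}
with the remaining factors as weights. This replaces the $i$th parenthesis by
$t(y_i|x_i)$ without decreasing the integral. Doing so for each $i$ in turn
yields $\int F_m\ud\lambda^{\otimes B}\le e^{\Delta+\Gamma_m(s,\bx)}$.

If $\int F_m\ud\lambda^{\otimes B}\in(0,\infty)$, divide \eqref{eq:Flower} by
this bound. If the integral is infinite, so is $\Gamma_m(s,\bx)$. If it is
zero, the product in \eqref{eq:Flower} vanishes almost everywhere. In both
cases there is nothing to prove.
\end{proof}

\section{Proofs for Section~\ref{sec:agg} (Model aggregation and normalized
maximum likelihood)}

\subsection{Proof of Proposition~\ref{prop:loo}}

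\begin{proof}
Write $s(z_i)=s(y_i|x_i)$, and similarly for other conditional densities. Let
\[
\Lambda_j(p)=\sum_{i=1}^n\E_I\ln\frac{s(z_i)}{\A_j[\bz_{I\setminus\{i\}}](z_i)},
\]
where $I$ is a $p$-subset of $[n]$. This is a finite sum of terms in
$(-\infty,\infty]$.

\emph{One step.} Draw a $p$-subset $I$ of $[n]$ and a $\frac23$-subset $I'$ of
$I$. Let $B=I\setminus I'$, and draw a uniform order on $B$. Put
$u=\A_j[\bz_{I'}]$. For $i\in B$, let $q_i$ be the conditional density of the
$i$th coordinate of $Q^{u,\bx_B}$ given the observed values of the preceding
ones. The pilot does not depend on $\by_B$. By the chain rule and
Proposition~\ref{prop:block}, for almost every $\by$,
\[
\prod_{i\in B}q_i(y_i)\ge Q^{u,\bx_B}(\by_B)\ge
\pi_m\,e^{-\Gamma_m(s,\bx_B)}\prod_{i\in B}\sqrt{u(z_i)\,s(z_i)} .
\]
There are finitely many possible draws, so one null set serves for all of them.
Taking logarithms,
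\begin{equation}\label{eq:step}
\sum_{i\in B}\ln\frac{s(z_i)}{q_i(y_i)}\le
\frac12\sum_{i\in B}\ln\frac{s(z_i)}{u(z_i)}+\Gamma_m(s,\bx_B)+\ell_m .
\end{equation}

We average \eqref{eq:step} over the draws. The set $B$ is a $\frac p3$-subset
of $[n]$. Condition on the event $i\in B$, which has probability $p/3$. Then
$I\setminus\{i\}$ is a $p$-subset of $[n]\setminus\{i\}$, the set $I'$ is a
$\frac23$-subset of it, and the order on $B$ is uniform. Given also $I$, the
mean of $q_i$ is thus exactly $\A_{j+1}[\bz_{I\setminus\{i\}}](\cdot|x_i)$, with
$i$ in the role of $*$. By Jensen's inequality, the mean of the left-hand side
of \eqref{eq:step} is at least $\frac p3\Lambda_{j+1}(p)$.

On the same event, $I'$ is a $\frac{2p}3$-subset of $[n]\setminus\{i\}$. The
sum on the right-hand side therefore has mean $\frac p3\Lambda_j(2p/3)$. We
obtain
\[
\Lambda_{j+1}(p)\le\frac12\Lambda_j\Big(\frac{2p}3\Big)
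+\frac3p\Big(\gamma\Big(\frac p3\Big)+\ell_m\Big).
\]
Since $\Lambda_0$ does not depend on $p$, iteration gives
\[
\Lambda_L(p)\le2^{-L}\Lambda_0
+\frac3p\sum_{j=0}^{L-1}\Big(\frac34\Big)^j\big(\gamma(p_j)+\ell_m\big).
\]

\emph{Initialization.} We have $U_m(\cdot|x_i)\ge s(\cdot|x_i)$ almost
everywhere. As $d^2\le2$, we also have
$\int U_m(y|x_i)\ud\lambda(y)\le e^{\Gamma_m(s,x_i)+1/8}$. Hence
$\Lambda_0\le\sum_i(\Gamma_m(s,x_i)+\ell_m+1/8)$. A $\frac1n$-subset of $[n]$
equals $\{i\}$ with probability at least $1/(en)$, and $\Gamma_m\ge0$. Thus
$\sum_i\Gamma_m(s,x_i)\le en\gamma(1/n)$. We conclude with $2^{-L}\le1/(4n)$.
\end{proof}

\subsection{Proofs of Theorems~\ref{theo:main} and~\ref{theo:bracket}}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
For a $p$-subset $I$ of $[n]$ independent of the data, let
\[
R(p)=\frac1n\sum_{i=1}^n\E\big[\KL_{X_i}\big(s_0,\A[Z_{I\setminus\{i\}}]\big)\big]
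=\frac1n\sum_{i=1}^n\E\int\KL_x\big(s_0,\A[Z_{I\setminus\{i\}}]\big)\ud\mu_i(x).
\]
The two expressions agree because $X_i$ is independent of
$Z_{I\setminus\{i\}}$.

Fix $m$ and $s\in S_m$ with $\KLn(s_0,s)<\infty$. Almost surely $s(Z_i)>0$ for
all $i$, and each $\ln(s_0/s)(Z_i)$ is integrable. Given the covariates, the
responses have a density with respect to $\lambda^{\otimes n}$, so
Proposition~\ref{prop:loo} holds almost surely. Add $\sum_i\ln(s_0/s)(Z_i)$ to
both sides and take expectations. This is legitimate: if $t$ does not depend on
$Z_i$, then $\ln(s_0/t)(Z_i)$ has an integrable negative part and mean
$\E\,\KL_{X_i}(s_0,t)$. Since $\E\gamma(q)\le\GG_m(s)$ for every $q$ and
$3\sum_j(3/4)^j\le12$, we get
\[
R(p)\le\KLn(s_0,s)+\frac{13(\GG_m(s)+\ell_m)+1}{np}.
\]
Hence $R(1/J)\le\mathcal R(J)$ for all $J\ge1$. The case $J=1$ is
\eqref{eq:main1}.

For \eqref{eq:main2}, let $\bar\mu=\frac1n\sum_i\mu_i$, so that
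$w_i\ud\bar\mu=\frac1n\ud\mu_i$. By convexity,
\[
\E\,\KLn(s_0,\widehat s)\le
\E\int\sum_iw_i(x)\,\KL_x(s_0,\widehat s_{-i})\ud\bar\mu(x)=R(1).
\]

We turn to \eqref{eq:main3}. Fix $x$. For $y\in\Y$ and $v\ge0$, let
\[
\Psi_y(v)=s_0(y|x)\ln\frac{s_0(y|x)}{v}-s_0(y|x)+v ,
\]
with $\Psi_y(v)=v$ if $s_0(y|x)=0$. This is a convex function of $v$ with
values in $[0,\infty]$. If a function $g\ge0$ has mass $c\in(0,\infty)$, then
\[
\int\Psi_y(g(y))\ud\lambda(y)=\KL\big(s_0(\cdot|x),g/c\big)+c-1-\ln c
\ge\KL\big(s_0(\cdot|x),g/c\big).
\]
The integral is infinite if $c=0$.

Let $u_k=\A[Z_{I_k}]$, and let $g(y)$ be the trimmed mean of the values
$u_k(y|x)$. For every $k_0\in\{1,\dots,J\}$, we claim that
\[
\Psi_y(g(y))\le\frac1{J-2}\sum_{k\text{ kept}}\Psi_y(u_k(y|x))
\le\frac1{J-2}\sum_{k\ne k_0}\Psi_y(u_k(y|x)).
\]
The first inequality is convexity. The second is clear if $k_0$ is discarded.
Otherwise $u_{k_0}(y|x)$ lies between the two discarded values, so by convexity
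its term is at most one of theirs. Integrating in $y$ gives
\[
\KL_x(s_0,\widetilde s_J)\le\frac1{J-2}\sum_{k\ne k_0}\KL_x(s_0,u_k).
\]
When integrating against $\mu_i$, take for $k_0$ the group that contains $i$.
The event $i\notin I_k$ has probability $1-1/J$, and on it $I_k$ is a
$\frac1J$-subset of $[n]\setminus\{i\}$. Therefore
\[
\E\,\KLn(s_0,\widetilde s_J)\le\frac{J(1-1/J)}{J-2}\,R(1/J)
\le\frac{J-1}{J-2}\,\mathcal R(J).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:bracket}]
Insert the bound of Proposition~\ref{prop:bracket} in
Theorem~\ref{theo:main}, and recall that $\omega_m+\ln\Sigma\ge0$. The choice
of $J$ ensures that $(J-1)/(J-2)\le C_1$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}}

\begin{proof}
Under each $t_k$, the sample $(0,\dots,0)$ has probability $(1-a)^n$. Given
this sample, the law of $\check s$ does not depend on $k$. Let
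$\bar t=\frac1M\sum_kt_k$. For any density $q$,
\[
\frac1M\sum_k\KL(t_k,q)=\frac1M\sum_k\KL(t_k,\bar t)+\KL(\bar t,q)\ge a\ln M .
\]
The left-hand side is infinite if $q$ is one of the $t_k$. Averaging the risk
over $k$ proves both claims.
\end{proof}

\section{Proofs for Section~\ref{sec:part} (Partition-based conditional density models)}

Corollary~\ref{cor:convex} follows from \eqref{eq:main2} and
Proposition~\ref{prop:convex}, with $\omega_m=0$ and $\Sigma=1$.

A recursive dyadic partition with $k$ cells is described by a tree with at most
$2k$ nodes. Listing the nodes in depth-first order, with one bit telling
whether each is a leaf, gives a prefix code of length at most $2k$. By Kraft's
inequality, the weights of Corollary~\ref{cor:mix} satisfy (K) with $\Sigma=1$.
Concatenating the codes of $\mathcal P$ and of the $\mathcal Q_R$ gives a
prefix code of length at most $2|\mathcal P|+2|m|\le4|m|$. So the weights of
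Corollary~\ref{cor:poly} also satisfy (K) with $\Sigma=1$.

The models of these two corollaries are convex. Their dimensions are at most
$(r+1)^{d_Y}|m|$ and $(M-1)|\mathcal P|$ respectively. The results follow from
\eqref{eq:main2} and Proposition~\ref{prop:convex}, since
\begin{align*}
13\big(15(r+1)^{d_Y}+4\ln2\big)|m|+1&\le240\,(r+1)^{d_Y}|m|,\\
13\big(15(M-1)+2\ln2\big)|\mathcal P|+1&\le195\,M|\mathcal P| .
\end{align*}

\end{document}
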